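# Avoid the earliest preimage: a short proof of Tseng's theorems on nondense orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tseng proved that, for a $C^2$ expanding map of the circle, the points whose orbit closures miss a given point form a winning set for Schmidt's game. We give a one-page proof from the definitions. White always moves away from the earliest preimage of the target that lies near Black's interval. The proof uses no Markov partition, no count of dangerous preimages and no auxiliary game. We also give a short proof of Tseng's companion theorem on Hausdorff dimension for expanding maps of compact manifolds.

## 1. Introduction

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $d\ge1$. We call $T:M\to M$ *expanding* if it is $C^{1+\theta}$ for some $0<\theta\le1$ and there is $\lambda>1$ such that $\|DT\,v\|\ge\lambda\|v\|$ for all tangent vectors $v$, in some smooth Riemannian metric. This includes all $C^2$ expanding maps. For $A\subset M$, put
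$$E(T,A)=\bigl\{x\in M:\ \overline{\{T^nx:n\ge0\}}\cap A=\emptyset\bigr\}.$$

In Schmidt's $(\alpha,\beta)$-game [S], Black and White alternately choose closed balls
$$B_0\supset W_0\supset B_1\supset W_1\supset\cdots.$$
The radius of $W_k$ is $\alpha$ times that of $B_k$, and the radius of $B_{k+1}$ is $\beta$ times that of $W_k$. The common point of the balls is the *outcome*. A set is *$\alpha$-winning* if, for every $\beta\in(0,1)$, White can force the outcome to lie in it.

**Theorem A.** *Let $T$ be an expanding map of $S^1=\mathbb R/\mathbb Z$ and let $x_0\in S^1$. Then $E(T,\{x_0\})$ is $\alpha$-winning for every $0<\alpha\le1/2$.*

**Theorem B.** *Let $T$ be an expanding map of $M$, let $A\subset M$ be finite, and let $V\subset M$ be nonempty and open. Then $\dim_H(E(T,A)\cap V)=d$.*

Theorem A contains Tseng's main theorem [T, Theorem 1.4], in which $T$ is $C^2$ and $\alpha\le1/2$ depends on a Markov partition. Theorem B contains his other result [T, Theorem 1.3] and Urbański's theorem on expanding maps [U]. Tseng's corollary on intersections is recovered in Section 3.

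### Previous proofs

The proofs of Theorem A and its close relatives that I know follow three methods.

1. **Symbolic coding.** Tseng uses Markov partitions and his combinatorial "No Matching" lemma, and then fits cylinders to the intervals of the game. Färm [F] treats a class of interval maps by passing to a second game played on words.

2. **Counting and elimination.** One groups the rounds into long blocks, bounds the number of dangerous preimages in each block, and eliminates a fixed proportion of them in each round. See [BBFKW, BFK] for linear maps and Wu [W1] for a nonlinear setting.

3. **Counting and the potential game.** Wu [W2] proved that $E(T,\{x_0\})$ is absolute winning for every conformal $C^{1+\theta}$ expanding map. This gives Theorem A as stated, and it answered Tseng's question whether one can take $\alpha=1/2$. Recent versions of the method are due to Ji [J1, §3], [J2, §2]. One bounds the number of inverse branches of a given size near a ball, and then wins the potential game. A theorem of Fishman, Simmons and Urbański [FSU, Theorem C.8] converts this into a strategy for the absolute game, from which one passes to Schmidt's game.

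The third method is the shortest earlier route I know. There are also results for piecewise expanding interval maps by Hu and Yu [HY] and by Hu, Li and Yu [HLY], which I know only from later accounts such as [J1].

For Theorem B, the proofs in [U, T] use Markov partitions. Abercrombie and Nair [AN] use nets, Wu [W2] uses modified Schmidt games on tilings, and [D] uses dimension bounds for invariant measures.

### What is new

The statements are known, and the contribution is the proofs.

For Theorem A we replace the counting by a minimality argument. White attends to one point at a time, and chooses it without using derivatives, sizes of inverse branches, or the size of the neighbourhood to be avoided. The game is confined to Lemma 1, which concerns an arbitrary sequence of subsets of $\mathbb R$. The dynamics is examined only after the game is over, at the first time the orbit would come too close to $x_0$. Of the steps in the third method, only the standard distortion estimate remains, and we prove it. Section 2 relies on no outside result.

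For Theorem B we construct the required measure from a random backward orbit. This needs no partition, net, tiling or game. Beyond textbook measure theory and path lifting, we quote only the mass distribution principle.

Several ingredients are classical. Avoiding one point at a time, by moving repeatedly to one side, goes back to Schmidt's treatment of badly approximable numbers [S]. Lemma 2 is a standard transfer operator estimate in the spirit of [KS]. Passing to a high power of $T$ is an idea of Urbański reported in [T], and mass distribution is also the last step in [U, T].

## 2. Proof of Theorem A

White plays arbitrarily until Black's ball is a proper arc. We lift that arc to an interval and continue the game on $\mathbb R$, calling this interval $B_0$.

### The game

**Lemma 1.** *Let $0<\alpha\le1/2$ and $0<\beta<1$, and let $P_0,P_1,\dots$ be arbitrary subsets of $\mathbb R$. Given $B_0$, there are constants $K\ge1$ and $r_0>0$ and a strategy for White whose outcome $x$ always has the following property.*

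> $(\ast)$ *If $p\in P_n$ and $|x-p|<r\le r_0$, then there are $m\le n$ and $q\in P_m$ with $r\le|x-q|\le Kr$.*

*Proof.* Let $\ell_k$ be the length of $B_k$, and let $3B_k$ be the concentric closed interval of length $3\ell_k$. At each even round $k$, White takes the **least** $m$ for which $P_m$ meets $3B_k$, and picks a point $q_k\in P_m\cap3B_k$. If $q_k$ is to the left of the midpoint of $B_k$, she plays the rightmost allowed interval in rounds $k$ and $k+1$. Otherwise she plays the leftmost one in both rounds. If no $P_m$ meets $3B_k$, she plays these two rounds arbitrarily.

Since $\alpha\le1/2$, her first move puts $B_{k+1}$ in the half of $B_k$ away from $q_k$. Her second move puts $x$ in the half of $B_{k+1}$ away from $q_k$. So, with $c=\alpha\beta/2$,
$$c\,\ell_k\le|x-q_k|\le2\ell_k. \tag{1}$$

Put $r_0=c\ell_0$ and $K=4(\alpha\beta)^{-3}$. Given $p$ and $r$ as in $(\ast)$, let $k$ be the largest even index with $r\le c\ell_k$. Then $r>c(\alpha\beta)^2\ell_k$, that is, $2\ell_k<Kr$. Since $x\in B_k$ and $|x-p|<\ell_k$, we have $p\in3B_k$. Hence $q_k$ is defined and lies in some $P_m$ with $m\le n$. By (1), $q=q_k$ has the required property. $\square$

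### Expansion and distortion

Lift $T$ to a diffeomorphism $F$ of $\mathbb R$. There is a constant $b>0$, which accounts for the choice of metric, such that $|(F^n)'|\ge b\lambda^n$ for all $n\ge0$. Thus
$$|F^nu-F^nv|\ge b\lambda^n|u-v|\qquad(u,v\in\mathbb R). \tag{2}$$
The function $\log|F'|$ is $\theta$-Hölder, say with constant $H$. For $|u-v|\le2$, the chain rule and (2) give
$$\log\frac{|(F^{-n})'(u)|}{|(F^{-n})'(v)|}\le H\sum_{j=1}^n|F^{-j}u-F^{-j}v|^\theta\le H\sum_{j\ge1}\Bigl(\frac2{b\lambda^{j}}\Bigr)^{\theta}=:\log C.$$

Given $x$ and $n$, let $a\in(0,1/b]$ be the minimum of $|(F^{-n})'|$ on $[F^nx-1,F^nx+1]$, and let $I$ be the image of this interval under $F^{-n}$. By the mean value theorem, $I\supset[x-a,x+a]$ and
$$a\,|F^nx-F^nu|\le|x-u|\le Ca\,|F^nx-F^nu|\qquad(u\in I). \tag{3}$$

### The orbit of the outcome avoids the target

Regard $x_0$ as a real number. White plays the strategy of Lemma 1 with $P_n=F^{-n}(x_0+\mathbb Z)$. Let $x$ be the outcome.

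Choose $N\ge1$ with $b\lambda^N>CK$. The set
$$Z=\{x_0,Fx_0,\dots,F^Nx_0\}+\mathbb Z$$
is finite modulo $1$, so its distinct points are at least some $\eta\in(0,1]$ apart. Put
$$\delta=\min\Bigl\{\frac{\eta}{CK+1},\ \frac{b\,r_0}{C}\Bigr\}.$$
We claim that $\operatorname{dist}(F^nx,\,x_0+\mathbb Z)\ge\delta$ for all $n\ge0$, which proves the theorem.

Suppose not, and let $n$ be the **first** time at which this fails. Then some $p\in P_n$ satisfies $|F^nx-F^np|<\delta$. Take $a$ and $I$ as above for this $x$ and $n$. Since $\delta\le1$, we have $p\in I$, and (3) gives
$$|x-p|<r:=Ca\delta\le r_0.$$
By $(\ast)$ there are $m\le n$ and $q\in P_m$ with
$$r\le|x-q|\le CK\delta a\le a.$$
Hence $q\ne p$ and $q\in I$, and (3) gives $|F^nx-F^nq|\le CK\delta$.

If $m<n$, then (2) and the minimality of $n$ give
$$CK\delta\ \ge\ |F^nx-F^nq|\ \ge\ b\lambda^{n-m}\,|F^mx-F^mq|\ \ge\ b\lambda^{n-m}\delta.$$
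So $n-m<N$, and this also holds if $m=n$. Therefore $F^nq\in F^{n-m}(x_0+\mathbb Z)\subset Z$.

Now $F^np$ and $F^nq$ both lie in $Z$. They are distinct because $F$ is injective, and their distance is less than $(1+CK)\delta\le\eta$. This contradicts the choice of $\eta$. $\blacksquare$

## 3. Two consequences of the same argument

The proof used the game only through $(\ast)$. So the usual strengthenings require only small changes to Lemma 1. The first contains [T, Corollary 1.5].

**Corollary 1.** *Let $T_1,T_2,\dots$ be expanding maps of $S^1$ and let $A_1,A_2,\dots\subset S^1$ be countable. Then $\bigcap_jE(T_j,A_j)$ is $\alpha$-winning for every $0<\alpha\le1/2$.*

*Proof.* We interleave strategies, as in [S]. Enumerate the pairs $(T_j,z)$ with $z\in A_j$ by $i=1,2,\dots$. White devotes rounds $k$ and $k+1$ to the $i$-th pair whenever $k$ is an odd multiple of $2^i$.

For each $i$, these $k$ form an arithmetic progression. The proof of Lemma 1 applies with this progression in place of the even numbers, and gives $(\ast)$ with $K$ and $r_0$ depending on $i$. So the outcome lies in every $E(T_j,\{z\})$. $\square$

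In McMullen's *absolute game* [M] on $\mathbb R$, with parameter $0<\beta<1/3$, White deletes an interval of length at most $\beta\ell_k$. Black then chooses $B_{k+1}$, of length at least $\beta\ell_k$, in what remains of $B_k$. A set is *absolute winning* if, for every such $\beta$, White can make $\bigcap_kB_k$ meet it. The next statement is the circle case of [W2, Theorem 1.2].

**Corollary 2.** *In Theorem A, the lift of $E(T,\{x_0\})$ to $\mathbb R$ is absolute winning.*

*Proof.* In every round White chooses $q_k$ as before and deletes the interval of length $\beta\ell_k$ centred at $q_k$. If $\ell_k\to0$, then (1) holds with $c=\beta/2$. Taking the largest $k$ with $r\le c\ell_k$ gives $(\ast)$ with $r_0=c\ell_0$ and $K=4\beta^{-2}$, so White wins. Otherwise $\bigcap_kB_k$ is a nondegenerate interval. It meets the set, which is dense by Theorem A. $\square$

## 4. Proof of Theorem B

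All smooth metrics on $M$ give the same Hausdorff dimension. We use one in which $T$ expands by $\lambda$, scaled so that $\operatorname{diam}M=1$. Write $B(z,r)$ for an open ball and $\sigma$ for normalized volume, so that $\sigma(B(z,r))\le C_0r^d$ for some constant $C_0$.

Each $T^n$ is a local diffeomorphism of a compact connected manifold, and hence a finite covering. Its Jacobian $J_n=|\det DT^n|$ is at least $\lambda^n$. For $y\in M$, define a measure on $M$ by
$$\nu_{n,y}(U)=\sum_{x\in U,\ T^nx=y}\frac1{J_n(x)}.$$
The change of variables formula says that $\int\nu_{n,y}(U)\,d\sigma(y)=\sigma(U)$ for every Borel set $U$.

**Lemma 2.** *There is $L\ge1$ such that, for all $n\ge0$ and $y,z\in M$,*
$$\nu_{n,y}(M)\ge1/L\qquad\text{and}\qquad\nu_{n,y}\bigl(B(z,\lambda^{-n})\bigr)\le L\lambda^{-nd}.$$

*Proof.* Join $y$ to any $y'\in M$ by a path of length at most $1$. Its lifts under $T^n$ define a bijection $x\mapsto x'$ from $T^{-n}y$ to $T^{-n}y'$ with
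$$\operatorname{dist}(T^jx,T^jx')\le\lambda^{j-n}\qquad(0\le j\le n).$$
Since $\log J_1$ is Hölder, summing a geometric series gives $J_n(x')\le C_1J_n(x)$, with $C_1$ independent of $n,y,y'$ and $x$. Hence
$$\nu_{n,y}(M)\le C_1\nu_{n,y'}(M),\qquad \nu_{n,y}\bigl(B(z,\lambda^{-n})\bigr)\le C_1\nu_{n,y'}\bigl(B(z,2\lambda^{-n})\bigr).$$
Integrate the first inequality over $y$ and the second over $y'$. $\square$

Fix an integer $t\ge1$ so large that
$$t\,|A|\,\lambda^{-t}\le\frac1{2L}\qquad\text{and}\qquad s:=d-\frac{\log 2L}{t\log\lambda}>0,$$
and put $S=T^t$.

**A compact subset of $E(T,A)$.** Around each point of $A\cup TA\cup\dots\cup T^{t-1}A$, remove from $M$ an open neighbourhood on which $S$ is injective. Call the remaining compact set $X$. Each fibre $S^{-1}y$ loses at most $t|A|$ points, each of $\nu_{t,y}$-mass at most $\lambda^{-t}$. By Lemma 2,
$$\nu_{t,y}(X)\ge\frac1{2L}\qquad\text{for every }y\in M. \tag{4}$$
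Let $Y=\bigcap_{k\ge0}S^{-k}X$. The whole $T$-orbit of any point of $Y$ lies in $\bigcup_{0\le j<t}T^{-j}X$. This set is closed and disjoint from $A$, so $Y\subset E(T,A)$.

**A measure on $Y$.** Fix $y_0\in M$. Given $y_i$, choose $y_{i+1}\in X\cap S^{-1}y_i$ at random, with probability proportional to $1/J_t(y_{i+1})$. By (4) this is possible, and each choice has probability at most $2L/J_t(y_{i+1})$.

The point $y_n$ determines all the earlier points. So, by the chain rule, the law of $y_n$ given $y_{n-k}=y$ is at most $(2L)^k\nu_{tk,y}$. By Lemma 2, the law $\mu_n$ of $y_n$ therefore satisfies
$$\mu_n\bigl(B(z,\lambda^{-tk})\bigr)\le L(2L)^k\lambda^{-tkd}=L\lambda^{-tks}\qquad(z\in M,\ 0\le k\le n). \tag{5}$$

Let the probability measure $\mu$ be a weak limit of a subsequence of $(\mu_n)$. The balls in (5) are open, so $\mu$ satisfies the same bound for every $k\ge0$. It follows that
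$$\mu(B(z,r))\le L\lambda^{ts}r^s\qquad(z\in M,\ 0<r\le1).$$
For $n>k$ we have $S^ky_n=y_{n-k}\in X$, so $\mu_n$ gives full mass to the closed set $S^{-k}X$. Hence so does $\mu$, and $\mu(Y)=1$.

The mass distribution principle [Fa, Chapter 4] states that a set has Hausdorff dimension at least $s$ if it carries a probability measure with $\mu(B(z,r))\le\text{const}\cdot r^s$ for all $z$ and all small $r$. Thus $\dim_HE(T,A)\ge s$. Letting $t\to\infty$ gives $\dim_HE(T,A)=d$.

**Localization.** Choose $z$ and $n$ with $B(z,2\lambda^{-n})\subset V$. Lifting paths of length at most $1$ that start at $T^nz$ shows that $T^nV=M$. So the Lipschitz map $T^n$ sends $V\cap T^{-n}E(T,A)$ onto $E(T,A)$, and the former set has dimension $d$. Apart from points of the finite set $\bigcup_{0\le j<n}T^{-j}A$, it is contained in $V\cap E(T,A)$. $\blacksquare$

## References

[AN] A. G. Abercrombie and R. Nair, *An exceptional set in the ergodic theory of expanding maps on manifolds*, Monatsh. Math. 148 (2006), 1–17.

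[BBFKW] R. Broderick, Y. Bugeaud, L. Fishman, D. Kleinbock and B. Weiss, *Schmidt's game, fractals, and numbers normal to no base*, Math. Res. Lett. 17 (2010); arXiv:0909.4251.

[BFK] R. Broderick, L. Fishman and D. Kleinbock, *Schmidt's game, fractals, and orbits of toral endomorphisms*, Ergodic Theory Dynam. Systems 31 (2011), 1095–1107.

[D] *The dimension of the non-dense orbit set for expanding maps*, arXiv:2306.14621 (2023).

[Fa] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, Wiley, 1990.

[F] D. Färm, *Simultaneously non-dense orbits under different expanding maps*, Dyn. Syst. 25 (2010); arXiv:0904.4365.

[FSU] L. Fishman, D. Simmons and M. Urbański, *Diophantine approximation and the geometry of limit sets in Gromov hyperbolic metric spaces*, Mem. Amer. Math. Soc. 254 (2018).

[HLY] Hu, Li and Yu, *Schmidt's game and nondense orbits of a class of interval maps*, Dyn. Syst.

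[HY] H. Hu and Y. Yu, *On Schmidt's game and the set of points with non-dense orbits under a class of expanding maps*, J. Math. Anal. Appl. 418 (2014), 906–920.

[J1] H. Ji, *Absolute winning properties of exceptional sets for rational maps*, arXiv:2610.27796 (2026).

[J2] H. Ji, *Schmidt games for nonautonomous Liverani–Saussol–Vaienti maps*, arXiv:2611.11758 (2026).

[KS] K. Krzyżewski and W. Szlenk, *On invariant measures for expanding differentiable mappings*, Studia Math. 33 (1969), 83–92.

[M] C. T. McMullen, *Winning sets, quasiconformal maps and Diophantine approximation*, Geom. Funct. Anal. 20 (2010), 726–740.

[S] W. M. Schmidt, *On badly approximable numbers and certain games*, Trans. Amer. Math. Soc. 123 (1966), 178–199.

[T] J. Tseng, *Schmidt games and Markov partitions*, Nonlinearity 22 (2009), 525–543; arXiv:0807.2184. Theorem numbers refer to the 2008 preprint.

[U] M. Urbański, *The Hausdorff dimension of the set of points with nondense orbit under a hyperbolic dynamical system*, Nonlinearity 4 (1991), 385–397.

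[W1] W. Wu, *Schmidt games and nondense forward orbits of certain partially hyperbolic systems*, arXiv:1311.5309 (2013).

[W2] W. Wu, *On non-dense orbits of certain non-algebraic dynamical systems*, arXiv:1507.08149 (2015).
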